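# Riemann–Hilbert problem, reductions and global solutions without decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lax pairs that are rational in the spectral parameter, take values in a simple Lie algebra and admit a finite reduction group. Under a reality condition on the Stokes rays, we prove that the Cauchy problem is equivalent to a Riemann–Hilbert problem with a $\bar\partial$-term. The potential need not decay, and nothing is assumed about its discrete spectrum. If the Lax operator is anti-Hermitian on a circle, this problem is uniquely solvable for all $x$ and $t$. Consequently, for every simple Lie algebra, all flows of the $\mathbb D_h$ hierarchy of Coxeter type are globally well posed for arbitrary real data that are bounded with all derivatives. The periodic two-dimensional Volterra chain is one of these flows.

## 1. Introduction

The inverse scattering method solves a nonlinear evolution equation (NLEE) by attaching a Riemann–Hilbert problem (RHP) to its Lax operator. In the scheme of Zakharov and Shabat [1], the analytic solutions in adjacent domains of the $\lambda$-plane are related by
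$$\xi^+=\xi^-e^{\theta}G_0(\lambda)e^{-\theta},\qquad \theta=xJ(\lambda)+tK(\lambda),$$
and the Lax pair is recovered from $\xi^\pm$. For decaying potentials, Beals and Coifman [2] made this rigorous when $J$ has complex eigenvalues. Gerdjikov and Yanovski [3] treated simple Lie algebras. Zhou [4, 5] admitted spectral singularities and rational dependence on $\lambda$.

Mikhailov's reduction group $G_R$ [6] selects Lax operators with values in automorphic Lie algebras [7, 8]. Gerdjikov, Ivanov and Stefanov [9] considered dihedral groups $\mathbb D_h$ containing $\lambda\mapsto1/\lambda$. They described an RHP on $2h$ rays and the unit circle, and outlined its equivalence to the Lax representation. They did not address its solvability, and they left the groups $\mathbb T,\mathbb O,\mathbb Y$ aside. Wu [10] developed inverse scattering for a $\mathbb D_2$ hierarchy with prescribed boundary values.

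The basic $\mathbb D_h$ model is the two-dimensional Volterra chain [6, 11]
$$\begin{aligned}&\phi_{i,t}=v_{i,x}+v_i\phi_{i,x}+e^{2\phi_{i+1}}-e^{2\phi_{i-1}},\\ &v_{i+1}-v_i+(\phi_{i+1}+\phi_i)_x=0,\qquad \sum_i\phi_i=\sum_iv_i=0,\qquad i\in\mathbb Z/h .\end{aligned}\tag{1.1}$$
Bury, Mikhailov and Wang [11] found wave fronts of (1.1) that join periodic waves. A theory of its Cauchy problem should therefore allow non-decaying data.

The closest result for such data is due to Kotani, Wang, Xu and Zhang [12], who extend Kotani's work on KdV. They construct global flows of the nonlinear Schrödinger hierarchies for data with finitely many bounded derivatives. Their operator is $2\times2$ and has one pole, which lies on the real axis. We borrow two of their ideas: enclosing the spectrum in a region that narrows polynomially, and deriving bounds uniform in $x$ from compactness and translation covariance. The operator of (1.1) has poles off the circle on which it is anti-Hermitian, and different roots oscillate along different rays. We therefore replace their Weyl functions by a partial diagonalization, carried out root by root.

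We obtain the following results.

* For any finite reduction group and admissible data (Definition 1), the Cauchy problem is equivalent to an RHP and has a unique local solution (Theorem 1).
* With a unitary reduction, the RHP is always solvable and the solution is global (Theorem 2).
* For the $\mathbb D_h$ hierarchy of any simple Lie algebra, *all* real smooth data with bounded derivatives of every order $k\ge0$ are admissible, and all flows are globally well posed (Theorem 3).

We know of no earlier global existence theorem for these hierarchies with general bounded data.

Section 2 introduces the equations and the class of data. Section 3 constructs and solves the RHP. Section 4 treats the $\mathbb D_h$ hierarchies and examples with polyhedral symmetry.

## 2. Preliminaries

Let $\mathfrak g\subset\mathfrak{sl}(n,\mathbb C)$ be a simple Lie algebra, stable under Hermitian conjugation $\dagger$, and let $G$ be its connected matrix group. We write $C_b^\infty$ for the smooth functions that are bounded together with each derivative. The Lax pair and its compatibility condition are
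$$\psi_x=U\psi,\qquad\psi_t=V\psi,\qquad U_t-V_x+[U,V]=0.\tag{2.1}$$
Here $U$ and $V$ are $\mathfrak g$-valued and rational in $\lambda$, with poles in a finite set $P\subset\hat{\mathbb C}$. Gauge transforms are denoted by
$$U^g=g^{-1}Ug-g^{-1}g_x,\qquad V^g=g^{-1}Vg-g^{-1}g_t .$$

### 2.1. Lax pairs with rational dependence on $\lambda$

At each $p\in P$ we fix:

* a local coordinate $z$ with $z(p)=0$, and an integer $m\ge1$;
* a regular semisimple element $A$, whose centralizer is a Cartan subalgebra $\mathfrak h$;
* two $\mathfrak h$-valued polynomials in $z^{-1}$, denoted by $J=Az^{-m}+\dots$ and $K$.

The index $p$ is usually omitted. Roots $\alpha$ and root components $X_\alpha$ refer to $\mathfrak h$. We consider potentials satisfying, at each pole,
$$U=z^{-m}\big(U_{-m}+O(z)\big),\qquad U_{-m}\in\operatorname{Ad}(G)A.\tag{2.2}$$

The following formal diagonalization is standard [13]. Choose $g_0$ with $g_0Ag_0^{-1}=U_{-m}$. Since $\operatorname{ad}A$ is invertible on the root spaces, one can choose $y_1,y_2,\dots$ successively so that
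$$g=g_0\exp\sum_{k\ge1}y_kz^k,\qquad D:=U^g=Az^{-m}+\dots\in\mathfrak h((z)).\tag{2.3}$$
We shall use the implication
$$Z_x-[D,Z]\in\mathfrak h((z))\ \Longrightarrow\ Z\in\mathfrak h((z)).\tag{2.4}$$
It holds because the lowest nonzero coefficient of the root part of $Z$ would commute with $A$.

If $g'$ also satisfies (2.3) and $X\in\mathfrak h$, then $Z=\operatorname{Ad}(g^{-1}g')X$ solves $Z_x=[D,Z]$. So $Z$ is $\mathfrak h$-valued. It is conjugate to $X$ and has constant term $X$, hence $Z=X$. Thus $gKg^{-1}$ does not depend on $g$.

Locally $g_0$ can be taken to be a smooth function of $U_{-m}$. Each coefficient of $gKg^{-1}$ is therefore a smooth function of finitely many $x$-derivatives of $U$. The orbit of $A$ is closed, so these coefficients lie in $C_b^\infty$ when those of $U$ do.

To fix the gauge, choose a linear functional $\ell$ on the rational functions with poles in $P$, with $\ell(1)=1$. Define $V=V[U]$ by
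$$V-gKg^{-1}=O(1)\ \text{ at each pole},\qquad\ell(V)=0.\tag{2.5}$$
Then (2.1) is an NLEE for the coefficients of $U$. A *solution* on $I=[-T,T]$ is a potential (2.2) with coefficients in $C_b^\infty(\mathbb R\times I)$ that satisfies this equation.

### 2.2. Mikhailov's reduction group

An element $\gamma\in G_R$ acts by
$$(\gamma U)(\lambda)=C_\gamma\big(U(\gamma^{-1}\lambda)\big).$$
The automorphism $C_\gamma$ of $\mathfrak g$ is linear if $\gamma$ is conformal and antilinear if it is anticonformal. The NLEE is *invariant* if $\gamma$ preserves the class (2.2) and $V[\gamma U]=\gamma V[U]$. This is so when $\gamma$ preserves $\ell$ and carries the data $A,K$ at $p$ to those at $\gamma p$.

A *unitary reduction* is a condition
$$U(\sigma\lambda)^\dagger=-U(\lambda),\tag{2.6}$$
where $\sigma$ is the reflection in a circle or line $\Gamma$. The poles need not lie on $\Gamma$.

### 2.3. Admissible potentials

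A *Stokes ray* of a root $\alpha$ is a ray from $z=0$ on which $\alpha(A)z^{-m}$ is purely imaginary.

**Definition 1.** A potential $U^0(x,\lambda)$ of the form (2.2), with coefficients in $C_b^\infty(\mathbb R)$, is *admissible* if at each pole there is a series (2.3) with all $g_0,y_k\in C_b^\infty(\mathbb R)$ such that:

1. $D=J(z)+\sum_{k\ge0}D_k(x)z^k$;
2. for each root $\alpha$, every term of $\alpha(D)$ and of $\alpha(K)$ is purely imaginary on the Stokes rays of $\alpha$.

It is *unitary* if, in addition, it satisfies (2.6) and the local data are symmetric. This means that $z_{\sigma p}(\sigma\lambda)=\overline{z_p(\lambda)}$ and
$$g_{\sigma p}(x,\bar z)^\dagger=g_p(x,z)^{-1},\qquad J_{\sigma p}(\bar z)^\dagger=-J_p(z),\qquad K_{\sigma p}(\bar z)^\dagger=-K_p(z).$$

Condition 2 says that the dispersion law is real. For $p\notin\Gamma$, the symmetry simply defines the data at $\sigma p$ from those at $p$.

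**Lemma 1.** *Let $U$ be a solution on $I$ with admissible initial value. Then $g(x)$ extends to a series $g(x,t)$, with coefficients in $C_b^\infty(\mathbb R\times I)$, such that $U^g=D(x,z)$ and $V^g=K$.*

*Proof.* Since $\mathbb R\times I$ is contractible, $g(x)$ has a smooth extension that diagonalizes $U$. By (2.5), $V^g=K+B$ with $B$ a power series. Compatibility gives $B_x-[U^g,B]=(U^g)_t$, so $B$ is $\mathfrak h$-valued by (2.4).

Multiply $g$ on the right by $\exp\int_0^tB\,dt'$. Now $V^g=K$, and compatibility gives $(U^g)_t=0$. Finally,
$$g_t=(V-gKg^{-1})g,$$
and the bracket is a power series with coefficients in $C_b^\infty$. Solving this linear equation order by order gives the bounds. ∎

## 3. Lax pairs with finite reduction groups

### 3.1. General construction

Let $U$ be as in Lemma 1. We allow $I=\{0\}$, in which case statements about $V$ are omitted. Throughout, $|z|$ is sufficiently small. A function is *flat* if it and all its derivatives are $O(|z|^L)$ for every $L$, uniformly in $x$ and $t$.

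Let $\kappa$ be a real radial cut-off function equal to $1$ near $0$. If $\varepsilon_k\to0$ fast enough, the Borel sum
$$\hat g=g_0\exp\sum_{k\geq 1} y_kz^k\kappa(z/\varepsilon_k)$$
has bounded derivatives and Taylor series $g$. We fix such a sum at $t=0$. For other $t$, we multiply it by a Borel sum of $g(x,0)^{-1}g(x,t)$. Then
$$U^{\hat g}=\hat D+N,$$
where $\hat D$ is $\mathfrak h$-valued with expansion $D$, and the root part $N$ is flat. The functions $V^{\hat g}-K$ and $\bar\partial\hat g$ are flat as well.

Fix an integer $\nu\ge\max(m,\deg K)$, the same for all poles. Let $d_\alpha(z)$ be the angular distance from $z$ to the Stokes rays of $\alpha$. Put
$$\delta(z)=\{\alpha:\ d_\alpha(z)\le2|z|^\nu\},\qquad \mathfrak l(z)=\mathfrak h\oplus\bigoplus_{\alpha\in\delta(z)}\mathfrak g_\alpha .$$
Outside thin horns around the Stokes rays, $\delta(z)$ is empty. In the horn around a ray $l$, it is the set $\delta_l$ of all roots having $l$ as a Stokes ray. Hence $\mathfrak l(z)$ is a subalgebra.

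We call a function $X$ *adapted* if $X(z)\in\mathfrak l(z)$ for all $z$. This means that $X_\alpha$ vanishes on the open set $d_\alpha>2|z|^\nu$, so derivatives of adapted functions are adapted.

A bounded multiple of $z^k$ that is imaginary on the Stokes rays of $\alpha$ has real part $O(d_\alpha|z|^k)$. This has two consequences. First,
$$\operatorname{Re}\alpha(J)=O(1),\qquad \operatorname{Re}\alpha(K)=O(1)\qquad\text{for }\alpha\in\delta(z).\tag{3.1}$$
Second,
$$\operatorname{Re}\alpha(\hat D)=\operatorname{Re}\big(\alpha(A)z^{-m}\big)+O\big(d_\alpha|z|^{1-m}+|z|^{\nu+1}\big),$$
and the first term has modulus comparable to $d_\alpha|z|^{-m}$. Therefore
$$|\operatorname{Re}\alpha(\hat D)|\ge|z|^\nu\quad\text{for all }x,\ \text{ if }d_\alpha>\tfrac12|z|^\nu .\tag{3.2}$$

In the region (3.2), the equation $v_x-\alpha(\hat D)v=f$ with bounded $f$ has exactly one bounded solution $\mathcal G_\alpha f$. It is obtained by integrating from $-\infty$ or from $+\infty$, according to the sign of $\operatorname{Re}\alpha(\hat D)$. The norm of $\mathcal G_\alpha$ is at most $|z|^{-\nu}$ on $C_b(\mathbb R)$, and is $O(|z|^{-\nu-m})$ from $C_b$ to $C_b^1$.

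**Lemma 2.** *There is a $G$-valued function $M(x,t,z)$, with $M-\hat g$ flat, such that*
$$U^M-J,\qquad V^M-K,\qquad R:=M^{-1}\bar\partial M$$
*are adapted. The first is bounded and the other two are flat. The germ of $M(x,0,z)$ at $z=0$ depends only on $U^0$ and the choices already made.*

*Proof.* We seek $M=\hat ge^Y$, with $Y$ in the sum of the root spaces. Then
$$U^M=\hat D+N+[\hat D,Y]-Y_x+Q(Y),$$
where
$$Q(Y)=(e^{-\operatorname{ad}Y}-1+\operatorname{ad}Y)\hat D+(e^{-\operatorname{ad}Y}-1)N-\Big(\frac{1-e^{-\operatorname{ad}Y}}{\operatorname{ad}Y}-1\Big)Y_x .$$
Let $\chi_\alpha=\chi(d_\alpha/|z|^\nu)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For fixed $z$ and $t$, consider the system
$$Y_\alpha=\chi_\alpha\,\mathcal G_\alpha\big(N+Q(Y)\big)_\alpha .\tag{3.3}$$

On the ball of radius $\varrho=|z|^{\nu+2m+1}$ in $C^1_b(\mathbb R)$, the map $Q:C_b^1\to C_b$ has Lipschitz constant $O(\varrho|z|^{-m}+\|N\|)$. The right side of (3.3) thus has Lipschitz constant $O(|z|)$. Since $N$ is flat and $Q(0)=0$, it maps the ball into itself. Its unique fixed point is $O(|z|^L)$ for every $L$.

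By the implicit function theorem, $Y$ is smooth in $z$, in $t$, and in a translation parameter for $x$. The derivatives of $\chi_\alpha\mathcal G_\alpha$ in these parameters grow at most like powers of $|z|^{-1}$, by the resolvent identity. Each derivative of $Y$ solves the linearization of (3.3), whose inverse has norm at most $2$. Every term on its right side is bounded by a power of $|z|^{-1}$ times a derivative of $N$ or a lower derivative of $Y$, order zero included. By induction, $Y$ is flat.

Hence $U^M-\hat D$, $V^M-K$ and $R$ are flat. Also $(U^M)_\alpha=(1-\chi_\alpha)(N+Q(Y))_\alpha$, so $U^M$ is adapted.

Next, let $Z(x)$ be bounded, with $Z_x-[U^M,Z]\in\mathfrak l(z)$. Let $Z^\perp$ be its part in the root spaces with $\alpha\notin\delta(z)$. Since $U^M\in\mathfrak l(z)$,
$$Z^\perp_x-[\hat D,Z^\perp]=[U^M-\hat D,Z^\perp].$$
By (3.2), $\|Z^\perp\|\le\mathrm{const}\,|z|^{-\nu}\|U^M-\hat D\|\,\|Z^\perp\|$, and so $Z^\perp=0$. This applies to $Z=V^M$ and to $Z=R$, because
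$$(V^M)_x-[U^M,V^M]=(U^M)_t,\qquad R_x-[U^M,R]=-\bar\partial U^M .$$
The second identity uses $\bar\partial U=0$. The last assertion of the lemma follows from uniqueness of the fixed point. ∎

Put $\theta(x,t)=xJ+tK$. Let $\psi$ be the common solution of the Lax pair with $\psi(0,0,\lambda)=1$. It is holomorphic on $\hat{\mathbb C}\setminus P$.

**Lemma 3.** *For $(x,t)\in\mathbb R\times I$ and $\theta'=\theta(x',t')$ with any real $x',t'$,*
$$\psi(x,t)M(0,0)\,e^{-\theta(x,t)-\theta'}=M(x,t)\,e^{-\theta'}E,\tag{3.4}$$
*where $E$ and $E^{-1}$ are bounded as $z\to0$.*

*Proof.* The function $W=M^{-1}\psi M(0,0)$ satisfies $W_x=U^MW$, $W_t=V^MW$ and $W(0,0)=1$. Fix a point $(x_1,t_1)$ and put $\theta_1=\theta(x_1,t_1)+\theta'$. Then $w=e^{\theta_1-\theta}We^{-\theta_1}$ satisfies $w(0,0)=1$ and
$$w_x=\big(e^{\operatorname{ad}(\theta_1-\theta)}(U^M-J)\big)w,\qquad w_t=\big(e^{\operatorname{ad}(\theta_1-\theta)}(V^M-K)\big)w .$$
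By Lemma 2 and (3.1), the coefficients are bounded, uniformly in $z$, on the segment from $(0,0)$ to $(x_1,t_1)$. Gronwall's inequality bounds $w^{\pm1}$, and $E=w(x_1,t_1)$. ∎

### 3.2. Equivalence of the RHP to a Lax representation

From now on, $M_p(y,z)$ denotes the function of Lemma 2 at $x=y$, $t=0$, which is built from $U^0$. We write $\psi^0(x,\lambda)$ for $\psi$ at $t=0$. The functions $M_p(0,z)$ serve as scattering data. Fix a point $\lambda_0\notin P$.

**Problem RHP$(x,t)$.** *Find a matrix $\Psi(\lambda)$, holomorphic on $\hat{\mathbb C}\setminus P$, such that $\Psi(\lambda_0)=1$ and*
$$\xi_p=\Psi\,M_p(0,z)\,e^{-\theta_p(x,t)}\quad\text{is bounded near each }p\in P.\tag{3.5}$$

Equivalently, $\xi_p$ in small discs and $\Psi$ outside them are related by the jumps (3.5) on the boundary circles, and $\bar\partial\xi_p=\xi_pe^{\theta}Re^{-\theta}$ inside the discs. Mixed problems of this type appear in [14]. Using a solution normalized at a finite point, so as to avoid the discrete spectrum, is an idea of Zhou [4].

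We first reduce the problem to an integral equation. After a Möbius transformation, assume $\lambda_0=\infty$. Write $g_0(y)=e^{X_1}e^{X_2}$ by the polar decomposition, with $X_1,X_2\in\mathfrak g$ bounded uniformly in $y$. Rescale $\kappa$ to have small support. In the disc around $p$ set
$$F=e^{\kappa X_1}e^{\kappa X_2}\exp\big(\kappa\log(g_0(y)^{-1}M_p(y,z))\big)\,e^{-\kappa\theta_p},$$
and set $F=1$ outside the discs. For the moment take $y=0$.

Near $p$ we have $F=M_pe^{-\theta}$ and $F^{-1}\bar\partial F=e^\theta Re^{-\theta}$, which is flat by Lemma 2 and (3.1). So $\Theta=F^{-1}\bar\partial F$ is smooth in $(x,t,\lambda)$, is $\mathfrak g$-valued, and has compact support in $\lambda$.

Isolated singularities of bounded solutions of $\bar\partial\xi=\xi\Theta$ are removable. Hence $\Psi$ solves the RHP exactly when $\xi=\Psi F$ solves
$$\mathcal T\xi:=\xi-\mathcal C(\xi\Theta)=1,\qquad \mathcal Cf(\lambda)=\frac1\pi\iint\frac{f(\zeta)}{\lambda-\zeta}\,d^2\zeta .\tag{3.6}$$
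On continuous matrix functions on $\hat{\mathbb C}$, the operator $\mathcal T$ is the identity minus a compact operator. Its kernel corresponds to solutions of (3.5) with $\Psi(\lambda_0)=0$.

Suppose that $\xi$ solves (3.6). Then $\det\xi=1$ by Liouville's theorem. If $\mathcal T\xi'=0$, then $\xi'\xi^{-1}$ is holomorphic on the sphere and vanishes at $\infty$, so $\xi'=0$. By the Fredholm alternative, *the RHP is solvable if and only if $\mathcal T$ is invertible, and its solution is then unique.*

Moreover, $\lambda\mapsto\xi G$ is a holomorphic map of the sphere into $GL(n,\mathbb C)/G$. This is an affine variety because $G$ is reductive [15]. The map is therefore constant, and $\xi$ is $G$-valued. Differentiation of (3.6) and elliptic regularity show that $\xi$ is smooth in $(x,t,\lambda)$. Each derivative is bounded in terms of $\|\mathcal T^{-1}\|$ and finitely many derivatives of $\Theta$.

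The potential is reconstructed by
$$U=\tilde\Psi_x\tilde\Psi^{-1},\qquad\tilde\Psi=b\Psi,\qquad b_t=-b\,\ell(\Psi_t\Psi^{-1}),\qquad b(x,0)=\psi^0(x,\lambda_0).\tag{3.7}$$

**Theorem 1.** *Let $U^0$ be admissible.*

*(a) If $U$ is a solution on $I$ with initial value $U^0$, then the RHP is solvable on $\mathbb R\times I$ and $U$ is given by (3.7). In particular $U$ is unique, and it retains every reduction of $U^0$ under which the NLEE is invariant.*

*(b) Conversely, if the RHP is solvable on $\mathbb R\times I$, then (3.7) is a smooth potential (2.2) that satisfies the NLEE and has initial value $U^0$.*

*(c) For some $T>0$, the RHP is solvable on $\mathbb R\times[-T,T]$ and this potential lies in $C_b^\infty$.*

*Proof.* (a) By Lemma 3 with $\theta'=0$, the function $\Psi=\psi(x,t,\lambda_0)^{-1}\psi$ solves the RHP. The condition $\ell(V)=0$ is the equation in (3.7) for $b=\psi(x,t,\lambda_0)$. So $\tilde\Psi=\psi$. If $\gamma U^0=U^0$, then $\gamma U$ is a solution with the same initial value, whence $\gamma U=U$.

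(b) Near $p$ we have $\Psi=\xi e^\theta M_p^{-1}$, where $M_p$ does not depend on $x$ or $t$. Thus
$$\Psi_x\Psi^{-1}=\xi_x\xi^{-1}+\xi J\xi^{-1},\qquad\Psi_t\Psi^{-1}=\xi_t\xi^{-1}+\xi K\xi^{-1}.$$
The left sides are holomorphic off $P$ and have polynomial growth at $P$. They are therefore rational, and (3.7) makes sense.

Put $V=\tilde\Psi_t\tilde\Psi^{-1}$. Then (2.1) holds, and $\ell(V)=0$ by the choice of $b$. Since $\bar\partial\xi$ is flat at $p$, the Taylor series $g$ of $b\xi$ contains no $\bar z$. It satisfies $U^g=J$ and $V^g=K$. This gives (2.2) and $V=V[U]$. Lemma 3 with $I=\{0\}$ gives $\tilde\Psi(x,0)=\psi^0(x)$, so $U(x,0)=U^0(x)$.

(c) Mark with a superscript $y$ the objects built from the translate $U^0(\cdot+y)$ and the data $M_p(y,z)$. By Lemma 3,
$$\psi^0(y)M_p(0)e^{-\theta(x+y,t)}=M_p(y)e^{-\theta(x,t)}E$$
with $E^{\pm1}$ bounded. Hence $\Psi$ satisfies the growth conditions of RHP$^y(x,t)$ exactly when $\Psi\psi^0(y)$ satisfies those of RHP$(x+y,t)$. The two problems are therefore solvable together.

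When they are solvable, $\tilde\Psi(x+y,t)$ and $\tilde\Psi^y(x,t)\psi^0(y)$ differ by a left factor independent of $\lambda$. This factor equals $1$ at $t=0$. It is constant in $t$, by the normalization $\ell(V)=0$. So
$$U(x+y,t)=U^y(x,t).$$

All derivatives of $\Theta^y$ at $x=0$ are bounded uniformly for $y\in\mathbb R$ and $|t|\le T$. The $x$-derivatives of $b^y(x,0)$ at $x=0$ are also uniformly bounded. It thus suffices to prove
$$\sup_{y\in\mathbb R,\ |t|\le T}\big\|\mathcal T^y(0,t)^{-1}\big\|<\infty.\tag{3.8}$$
At $x=t=0$, the function $F^y$ is smooth and invertible on the whole sphere, and
$$(\mathcal T^y)^{-1}f=f+\mathcal C\big(f\Theta^y(F^y)^{-1}\big)F^y .$$
This operator is bounded uniformly in $y$. Also $\|\mathcal T^y(0,t)-\mathcal T^y(0,0)\|=O(|t|)$ uniformly in $y$. A Neumann series gives (3.8) for small $T$. ∎

### 3.3. Unitary reductions and global solvability

**Theorem 2.** *If $U^0$ is admissible and unitary, then the RHP is uniquely solvable for all real $x$ and $t$. The NLEE has a unique solution on every interval $[-T,T]$. Its bounds are uniform over any family of such data, with fixed $J$ and $K$, for which $U^0$, $g_0$ and each $y_k$ stay in bounded subsets of $C_b^\infty$.*

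*Proof.* Use the same numbers $\varepsilon_k$ at $p$ and at $\sigma p$. The map $X\mapsto-X^\dagger$, combined with $z\mapsto\bar z$, carries (3.3) at $p$ into (3.3) at $\sigma p$. Uniqueness of the fixed point gives
$$M_{\sigma p}(y,\bar z)^\dagger=M_p(y,z)^{-1}.\quad\text{Also}\quad\theta_{\sigma p}(\bar z)^\dagger=-\theta_p(z).\tag{3.9}$$

We use a Schwarz reflection argument, as in Zhou's vanishing lemma [16]. Let $\Psi$ satisfy the growth conditions and vanish at $\lambda_0$. The function $\Psi(\lambda)\Psi(\sigma\lambda)^\dagger$ is holomorphic off $P$. By (3.9), near $p$ it equals $\xi_p(z)\xi_{\sigma p}(\bar z)^\dagger$, which is bounded. It is therefore constant, and its value at $\lambda_0$ is zero. On $\Gamma$ this reads $\Psi\Psi^\dagger=0$. Hence $\Psi=0$, and every operator $\mathcal T^y(x,t)$ is invertible.

Suppose that (3.8) fails along a sequence $(y_j,t_j)$. By the Arzelà–Ascoli theorem, we may assume that:

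* $t_j$ converges;
* $M_p(y_j,\cdot)$ converges in $C^\infty$, and the corresponding $X_1,X_2$ converge;
* $\Theta^{y_j}(0,t_j)$ converges uniformly.

The limiting coefficient equals $F^{-1}\bar\partial F$ off $P$, where $F$ is built from limiting data that still satisfy (3.9). The preceding paragraph shows that the limiting operator is injective, hence invertible. The inverses along the sequence are then bounded, a contradiction. Theorem 1 and its proof now give the solution.

For a family as in the statement, the $\varepsilon_k$ and all constants in Lemma 2 can be chosen uniformly. The same compactness argument applies when the initial datum also varies with $j$. ∎

**Remark 1.** The unitary condition singles out the groups considered in [9]. Suppose that a finite group $G_R$ contains the reflection (2.6), and that its conformal elements act faithfully on $\mathfrak g$. For $\gamma\in G_R$, both $C_\sigma$ and $C_{\gamma\sigma\gamma^{-1}}$ are Cartan involutions. Their product has positive eigenvalues and finite order, so it is the identity. Thus $\gamma$ commutes with $\sigma$ and preserves $\Gamma$. The conformal part of $G_R$ is consequently cyclic or dihedral.

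## 4. Examples

### 4.1. The $\mathbb D_h$ hierarchies of Coxeter type

Let $\mathfrak g$ have rank $r$ and Coxeter number $h$, and put $\omega=e^{2\pi i/h}$. Let $\mathfrak t$ be the standard Cartan subalgebra, with simple roots $\alpha_1,\dots,\alpha_r$ and lowest root $\alpha_0$. Write $\sum_{i=0}^r n_i\alpha_i=0$ with $n_0=1$, so that $\sum n_i=h$. Choose the matrix realization so that the root vectors $e_0,\dots,e_r$ are real and $e_i^T$ has root $-\alpha_i$.

The Coxeter automorphism $C$ is the inner automorphism with $Ce_i=\omega e_i$. Let $\mathfrak g^{(k)}$ be its eigenspace for $\omega^k$. Then $\mathfrak g^{(0)}=\mathfrak t$, and $\mathfrak g^{(1)}$ is spanned by the $e_i$. By Kostant's theorem [17], $A=\sum_{i=0}^r e_i$ is regular semisimple. Its centralizer $\mathfrak h$ is stable under $C$ and under complex conjugation.

For real $\phi(x)\in\mathfrak t$, consider
$$U=\lambda^{-1}a-\lambda a^T,\qquad a=e^\phi Ae^{-\phi}=\sum_{i=0}^re^{\alpha_i(\phi)}e_i .\tag{4.1}$$
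It satisfies
$$C(U(\omega\lambda))=U(\lambda),\qquad-U(1/\lambda)^T=U(\lambda),\qquad\overline{U(\bar\lambda)}=U(\lambda).\tag{4.2}$$
The first two relations give the $\mathbb D_h$ reduction with the two-point orbit $\{0,\infty\}$ studied in [9]. The last two imply (2.6) for the unit circle.

At $p=0$ take $z=\lambda$, $J=A/z$, and any finite sum
$$K=\sum_{k\ge1}K_kz^{-k},\qquad K_k\in\mathfrak h\cap\mathfrak g^{(k)}\ \text{ real}.\tag{4.3}$$
Define the data at $\infty$ by symmetry, and let $\ell$ be the constant Laurent coefficient. The resulting flows are invariant under (4.2), and they form the hierarchy.

Admissibility rests on the following fact, a version of the classical geometry of the Coxeter plane [17, 18].

**Lemma 4.** *If $\alpha(A)/z$ is imaginary, then so is $\alpha(X)z^{-k}$, for every $k\in\mathbb Z$ and every real $X\in\mathfrak h\cap\mathfrak g^{(k)}$.*

*Proof.* Write $\mathfrak h=\mathfrak a\oplus i\mathfrak a$, where the roots are real on $\mathfrak a$, and identify $\mathfrak a$ with its dual. Let $l_j$ be the ray $\arg z=\pi j/h$. Let $\delta_j$ be the set of roots, possibly empty, for which $l_j$ is a Stokes ray.

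The antilinear involution $\tau_j(X)=C^{-j}\bar X$ fixes $Xz^{-k}$ whenever $z\in l_j$ and $X\in\mathfrak g^{(k)}$ is real. On $\mathfrak h$ it has the form
$$\tau_j(X'+iX'')=w_jX'-iw_jX'',\qquad X',X''\in\mathfrak a,$$
with an involutive or trivial element $w_j$ of the Weyl group. Indeed, $C$ is inner; and if $s\in G$ conjugates $\mathfrak t$ to $\mathfrak h$, then $s^{-1}\bar s$ normalizes $\mathfrak t$.

For $z\in l_j$, the element $w_j$ fixes the $\mathfrak a$-component of $A/z$. It is therefore a product of reflections in roots vanishing on this component [18, Theorem 1.12]. These are the roots of $\delta_j$. So the $(-1)$-eigenspace $\mathfrak a_j^-$ of $w_j$ lies in the span of $\delta_j$, and $2\dim\mathfrak a_j^-\le|\delta_j|$.

The product $w_{j+1}w_j$ acts as $C^{-1}$. It has no nonzero fixed vector, because $\mathfrak h\cap\mathfrak t=0$. Hence $\dim\mathfrak a_j^-+\dim\mathfrak a_{j+1}^-\ge r$.

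There are $rh$ roots, each with two Stokes rays, and $C$ rotates this configuration through $2\pi/h$. The sum of $|\delta_l|$ over the rays of a half-open sector of angle $2\pi/h$ is thus $2r$. We obtain
$$2r\le2\dim\mathfrak a_j^-+2\dim\mathfrak a_{j+1}^-\le|\delta_j|+|\delta_{j+1}|\le2r .$$
Equality holds throughout. So every Stokes ray is one of the $l_j$, and $\mathfrak a_j^-$ is the span of $\delta_j$. In particular, $w_j\alpha=-\alpha$ for $\alpha\in\delta_j$.

Finally, let $z\in l_j$ and $\alpha\in\delta_j$, and write $Xz^{-k}=X'+iX''$. Then $w_jX'=X'$, so $\alpha(X')=-\alpha(X')=0$. ∎

**Theorem 3.** *For every simple Lie algebra, every flow (4.3) and every real $\phi^0\in C_b^\infty(\mathbb R,\mathfrak t)$, there is a unique global solution $\phi$ that belongs to $C_b^\infty(\mathbb R\times[-T,T])$ for all $T$. It is given by (3.5) and (3.7), and it depends continuously on $\phi^0$ in these topologies. Periodicity and Bohr almost periodicity in $x$ are preserved.*

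*Proof.* Take $g_0=e^{\phi^0}$. The coefficient of $z^k$ in $U^{g_0}$ is real and lies in $\mathfrak g^{(-k)}$. The splitting $\mathfrak g=\mathfrak h\oplus[A,\mathfrak g]$ respects the grading and complex conjugation. The recursion (2.3) therefore produces real $y_k\in\mathfrak g^{(-k)}$ and real $D_k\in\mathfrak h\cap\mathfrak g^{(-k)}$.

These are polynomials in the derivatives of $\phi^0$ and in the $e^{\alpha_i(\phi^0)}$, so they lie in $C_b^\infty$. By Lemma 4 the datum is admissible. It is unitary by the choice of data at $\infty$. Theorem 2 gives a unique global solution $U$, and Theorem 1(a) shows that it satisfies (4.2).

These relations force $U=\lambda^{-1}a-\lambda a^T$ with $a=\sum u_ie_i$ and real $u_i$. The constant term vanishes because it lies in $\mathfrak t$, is real, and is antisymmetric.

As long as all $u_i$ are positive, $a$ is conjugate to $(\prod u_i^{n_i})^{1/h}A$. By (2.2) it is also conjugate to $A$, so $\prod u_i^{n_i}=1$. By continuity the $u_i$ remain positive. Being bounded above, they are also bounded away from zero. Thus $u_i=e^{\alpha_i(\phi)}$ with $\phi\in C_b^\infty$.

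Suppose that $\phi^0_j\to\phi^0$ in $C_b^\infty$, but that some derivative of $\phi_j-\phi$ stays away from zero at points $(y_j,t_j)$ with $|t_j|\le T$. By the uniform bounds of Theorem 2, the translates of $\phi_j$ and $\phi$ by $y_j$ converge locally along a subsequence. The two limits are different solutions with the same initial value in $C_b^\infty$. This contradicts uniqueness and proves continuity.

Periodicity is preserved by uniqueness. If $\phi^0$ is almost periodic, its translates are precompact in $C_b^\infty$. By continuity, so are those of $\phi(\cdot,t)$, and Bochner's criterion applies. ∎

### 4.2. The two-dimensional Volterra chain

Take $\mathfrak g=\mathfrak{sl}(h)$ with $h\ge3$. Let $A$ be the cyclic shift matrix, so that $a=\operatorname{diag}(e^{\phi_i})A$ with $\sum\phi_i=0$. For $K=-A^2z^{-2}$, formula (2.5) gives
$$V=-\lambda^{-2}a^2+\lambda^{-1}va-\lambda(va)^T+\lambda^2(a^T)^2,\qquad v=\operatorname{diag}(v_i).$$
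The coefficient $va$ is a commutator with $a^2$, so $\sum v_i=\operatorname{tr}(a^{-1}va)=0$.

The identity $(gKg^{-1})_x=[U,gKg^{-1}]$ gives $[a,va]=-(a^2)_x$. This is the constraint in (1.1), and it determines $v$. The $\lambda^{-1}$ coefficient of (2.1) is
$$a_t=(va)_x-[a^T,a^2],$$
which is the evolution equation in (1.1). The remaining coefficients vanish identically or are transposes of these.

**Corollary 1.** *For every $h\ge3$, the chain (1.1) is globally well posed for arbitrary real initial data in $C_b^\infty(\mathbb R)$ with $\sum\phi_i=0$.*

### 4.3. Ferromagnet type equations with $\mathbb T$, $\mathbb O$ and $\mathbb Y$ symmetry

Let one of these groups act on $\lambda$ by Möbius transformations, and on $\mathfrak{sl}(2)$ by conjugation with the same matrices [8]. Let $P\subset\mathbb C$ be a generic orbit, fix $p\in P$, and put
$$U=\sum_{\gamma\in G_R}\gamma\Big(\frac{S(x)}{\lambda-p}\Big),\qquad S^2=1 .$$
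Assume that $S-S_\infty$ is a Schwartz function for some constant matrix $S_\infty$.

Let $\pm\mu(\lambda)$, with $\mu\sim(\lambda-p)^{-1}$, be the eigenvalues of the constant potential defined by $S_\infty$. Take
$$z=1/\mu,\qquad J=\sigma_3/z,\qquad K=i^{k-1}\sigma_3z^{-k},\qquad \sigma_3=\operatorname{diag}(1,-1),\quad k\ge2 .$$
Transport these data to the other poles. Let $\ell$ be the average over a second orbit.

Choose $g_0$ to diagonalize $S(0)$ at $x=0$ and to solve $g_{0,x}=\frac12S_xSg_0$. It then diagonalizes $S(x)$ for all $x$, and it converges rapidly at $\pm\infty$. The coefficients $D_j$, $j\ge0$, converge rapidly to those of the constant potential, which vanish by the choice of $z$. The bounded formal factor $\exp\int_0^x\sum D_jz^j\,dx'$ removes them, leaving $D=J$.

The Stokes rays are the two imaginary half-axes, and $K$ is imaginary on them. The datum is therefore admissible. By Theorem 1, each of these flows has a unique local solution, which keeps the polyhedral symmetry and is given by the RHP.

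**Remark 2.** For the $su(2)$ ferromagnet operator of [9], both poles are simple and lie on $\Gamma=\mathbb R$. Parallel transport gives a unitary $g_0\in C_b^\infty$, and all $y_k$ and $D_k$ are then anti-Hermitian. The Stokes rays are real. So Theorem 2 applies to all data in $C_b^\infty$ and all flows with anti-Hermitian $K_k$, in the gauge (2.5).

## 5. Discussions and conclusions

For the $\mathbb D_h$ hierarchies, Lemma 4 recovers the rays of the contour in [9]. Only their ends near $0$ and $\infty$ enter our construction, thickened into horns that carry the off-diagonal part of the $\bar\partial$-term. The unit circle is needed only to prove solvability. This is why neither boundary conditions nor information on the discrete spectrum are required.

Several questions remain open here. We assume infinitely many bounded derivatives, whereas finitely many suffice in the $2\times2$ setting of [12]. The bounds in Theorem 2 come from compactness and give no growth rate in $t$. Leading coefficients that are not regular semisimple are not covered. For $\mathbb T$, $\mathbb O$ and $\mathbb Y$ we obtain only local existence, and Remark 1 shows that our argument for global solvability cannot apply to faithful actions of these groups.
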